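\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RRR}{{\mathbb R}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{predl}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\title{Billiard transformations of parallel flows:\\ the minimal number of reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many mirror reflections does it take to realize a given diffeomorphism between two parallel, equally directed beams of light in $\RRR^{n+1}$? Plakhov, Tabachnikov, and Treschev, who asked this, showed that for $n=2$ four or six reflections are enough, depending on orientation. We prove that, for every $n\ge2$, every $C^\infty$ diffeomorphism can be realized by $n+1$ reflections, and that $n$ reflections do not suffice in general. We also prove that a diffeomorphism of two normal families of rays is realized by $n+1$ mirrors near any ray that it does not send to the opposite ray. Neither analyticity nor genericity is assumed.
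\end{abstract}

\begin{quote}
{\small {\bf Mathematics subject classifications:} 78A05, 37C83, 35A01}

{\small {\bf Key words and phrases:} billiards, freeform mirrors, geometrical optics, local solvability}
\end{quote}

\section{Introduction}

A system of curved mirrors that takes one beam of light to another also rearranges the rays inside the beam. This paper is about the number of reflections needed to produce a prescribed rearrangement.

An $n$-parameter family of oriented lines in $\RRR^{n+1}$ is called normal if its lines are orthogonal to a hypersurface. By the Malus theorem, reflections preserve this property. The simplest normal family is a parallel beam, and a system of mirrors that returns such a beam to its original direction is called a periscope.

Plakhov, Tabachnikov, and Treschev \cite{PTT} proved that the maps realized by two-mirror periscopes are the gradient diffeomorphisms (for necessity see also \cite{GO}). They deduced that a diffeomorphism of compact plane domains can be realized by four reflections if it reverses orientation, and by six if it preserves it. For generic germs of normal families in $\RRR^3$ they obtained the bound seven. Their Questions 1--3 ask for the minimal numbers, in $\RRR^3$ and in higher dimensions. Counting functional parameters, Tabachnikov \cite{Ta} observed that one should expect to need at least $n+1$ mirrors. We show that $n+1$ is the exact answer.

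In Section \ref{s2}, we state the main theorem, prove the lower bound, and write the law of reflection as a Pfaffian system. In Section \ref{s3}, we study the limit of this system for very narrow beams. In Section \ref{s4}, we prove that all systems close to the limit have smooth solutions. In Section \ref{s5}, we assemble the mirrors and treat general normal families. Section \ref{s6} lists open questions.

Let us comment on related work. Croke and Hicks \cite{CH} used the Cartan--K\"ahler theorem, which requires analytic data, to design four mirrors realizing a map between ray bundles in $\RRR^3$, not necessarily normal.

With $n+1$ mirrors the system is determined, and the passage from analytic to smooth data meets the same difficulty as local isometric embedding in the Janet dimension. The usual methods \cite{BGY,NM} need a nonsingular characteristic cone, and from five variables on its singular points cannot be removed by a perturbation. For recent work on that problem see \cite{Lo}. (That paper also cites a 2026 preprint on embeddings in the optimal dimension, which we have not seen.)

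We invert the linearized operator only away from the singular directions. The rest of the error is cancelled by the quadratic interaction of many high-frequency solutions of the linearized equation. Using oscillations to produce a prescribed quadratic term goes back to Nash \cite{Na}, and absorbing errors by an inner iteration to K\"all\'en \cite{Ka}. Related ideas are the backreaction of waves in general relativity \cite{HL}, the use of higher order terms to reach missing directions in control theory \cite{CC}, and the surjectivity of the adjoint ray transform \cite{PU}.

\section{$(n+1)$-mirror transformations}\label{s2}

Label the upward vertical rays in $\RRR^{n+1}=\RRR^n\times\RRR$ by the points of $\RRR^n$. Let $f:D_1\to D_2$ be a $C^\infty$ diffeomorphism of compact domains in $\RRR^n$, which may overlap. A mirror is a piece of an embedded $C^\infty$ hypersurface. A collection of mirrors \emph{realizes} $f$ if, for each $x\in D_1$, the billiard trajectory that arrives from infinity along the ray $x$ goes to infinity along the ray $f(x)$. As in \cite{PTT}, $D_1$ may be cut into finitely many parts, each served by its own mirrors.

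\begin{theorem}\label{t1}
Let $n\ge2$.

(a) Every diffeomorphism of compact domains in $\RRR^n$ can be realized by a finite collection of mirrors, with each ray making exactly $n+1$ reflections.

(b) There is a polynomial diffeomorphism of the closed unit ball onto its image that cannot be realized by $n$ or fewer reflections on any open set.
\end{theorem}

\begin{proof}[Proof of (b)]
Suppose that $f$ is realized near $x_0$ by $k$ reflections, $1\le k\le n$. The optical length between two wave fronts is the same for all rays, and this determines the last reflection point on every ray near $x_0$. By the implicit function theorem, the $d$-jet of $f$ at $x_0$ is a smooth function of $x_0$, of the positions of the $k$ reflection points along its trajectory, and of the $(d+1)$-jets of the first $k-1$ mirrors. These data form a manifold of dimension at most $(n-1)\binom{d+1+n}{n}+C_n$.

A polynomial map of degree at most $d$ is determined by its $d$-jet at any point, and these maps form a space of dimension $n\binom{d+n}{n}$. For large $d$ this is the greater number. So the maps realizable somewhere have measure zero, and we take a map outside this set and close to the identity.
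\end{proof}

Claim (a) is proved in Section \ref{s5}. We begin with a single trajectory.

\subsection{The central trajectory}

Let $\ell_-$ and $\ell_+$ be oriented lines. A \emph{path} is a polygonal line that comes from infinity along $\ell_-$, turns at the vertices $A_0,\dots,A_n$, and leaves along $\ell_+$. It is \emph{clear} if each vertex lies only on the two adjacent edges. Let $v_0,\dots,v_{n+1}$ be the unit directions of the edges, $\Pi_j$ the hyperplane through $A_j$ orthogonal to $v_{j+1}-v_j\neq0$, and $\sigma_j$ the reflection in $\Pi_j$. Identify $v_0^\perp$ and $v_{n+1}^\perp$ isometrically with $\RRR^n$ once and for all. The linear part of $(\sigma_n\cdots\sigma_0)^{-1}$ then defines a matrix $O\in O(n)$, the \emph{holonomy} of the path.

\begin{lemma}\label{l1}
Suppose that $\ell_-$ and $\ell_+$ are not opposite orientations of one line. There are points $A_0,A_n$, outside any prescribed finite set, such that the holonomies of clear paths with these end vertices contain a nonempty open subset of $O(n)$.
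\end{lemma}

\begin{proof}
Let $E_j$ be the affine function with gradient $v_j$ that equals the arc length parameter of the path on the $j$th edge. Then $\Pi_j$ is the zero set of $h_j=E_{j+1}-E_j$. We first make $h_0,\dots,h_n$ linearly independent. It is enough that $v_0,\dots,v_{n+1}$ be affinely independent. If $v_{n+1}=v_0$, it is enough that $v_0,\dots,v_n$ be so, because $E_{n+1}-E_0$ is then a positive constant.

The only constraint on $v_1,\dots,v_n$ is that a positive combination of them lead from $\ell_-$ to $\ell_+$. If the lines are not parallel, take generic vectors that positively span $\RRR^{n+1}/\mathrm{span}(v_0,v_{n+1})$. If they are parallel and distinct, take a suitable basis of $v_0^\perp$. If they coincide, take $n$ affinely independent unit vectors in $v_0^\perp$ with zero sum. A small generic perturbation makes the path clear and moves $A_0,A_n$ off the finite set; in the last case we put $A_n$ ahead of $A_0$.

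Let $\mathcal F$ be the $(n+2)$-dimensional space of affine functions. Identify $\Lambda^2\mathcal F$ with the space of Killing fields by $h\wedge h'\mapsto h'\nabla h-h\nabla h'$. Moving $\Pi_j$ varies $\sigma_j$ by an arbitrary field $h_j\wedge h'$, and $\Pi_j$ keeps passing through $A_j$ when $h'(A_j)=0$. Hence the variations of $\sigma_n\cdots\sigma_0$ fill $\sum_j\tilde h_j\wedge\mathcal F$, where
$$
\tilde h_j=h_j\circ(\sigma_n\cdots\sigma_{j+1})^{-1}\in h_j+\mathrm{span}(h_{j+1},\dots,h_n).
$$
The $\tilde h_j$ span a hyperplane in $\mathcal F$, so this sum is all of $\Lambda^2\mathcal F$. Nothing is lost by requiring $A_0\in\Pi_0$ and $A_n\in\Pi_n$. Indeed, $h_1(A_0)\ne0$ and $h_{n-1}(A_n)\ne0$, so the two omitted directions are represented by $\tilde h_0\wedge\tilde h_1$ and $\tilde h_n\wedge\tilde h_{n-1}$, and these are supplied by $\Pi_1$ and $\Pi_{n-1}$.

Thus every isometry close to $\sigma_n\cdots\sigma_0$ is obtained from nearby hyperplanes of this kind. Those isometries that take $\ell_-$ to $\ell_+$ give the required paths.
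\end{proof}

\subsection{Narrow beams}

Fix a path $\Gamma$, and include $\ell_-$ and $\ell_+$ in normal families for which $A_0$ and $A_n$, respectively, are not focal points. Label the rays by their intersections with $A_0+v_0^\perp$ and $A_n+v_{n+1}^\perp$. Near $A_0$ and $A_n$ the rays are the gradient lines of functions $E_-$ and $E_+$ with unit gradients. For points $X_j$ near $A_j$ put
$$
T_j=E_-(X_0)+|X_1-X_0|+\dots+|X_j-X_{j-1}|.
$$
Let $\mathcal M$ be the hypersurface $T_n=E_+(X_n)$ in $(\RRR^{n+1})^{n+1}$, with the additive constant in $E_+$ chosen so that $\Gamma\in\mathcal M$. Let $w_j$ be the unit vector from $X_{j-1}$ to $X_j$, and let $w_0=\nabla E_-(X_0)$, $w_{n+1}=\nabla E_+(X_n)$. Consider the forms
$$
\alpha_j=dT_j-\langle w_j,dX_j\rangle=\sum_{i<j}\langle w_i-w_{i+1},dX_i\rangle,\qquad j=1,\dots,n.
$$
The same sum over all $i\le n$ vanishes on $\mathcal M$. So on a submanifold of $\mathcal M$ where all $\alpha_j$ vanish we have $\langle w_i-w_{i+1},dX_i\rangle=0$ for $0\le i\le n$. This is the law of reflection for the hypersurfaces swept out by the points $X_i$.

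\begin{lemma}\label{l2}
There are coordinates $q_0,\dots,q_n,u\in\RRR^n$ on $\mathcal M$, centered at $\Gamma$, such that $q_0$ and $O^{-1}q_n$ are the labels of the rays through $X_0$ and $X_n$, and such that after the substitution $(q,u)\mapsto(\lambda q,\lambda^2u)$
\begin{equation}\label{parax}
\frac{|A_j-A_{j-1}|}{\lambda^2}\,\alpha_j\to du_j+\langle q_{j-1},dq_j\rangle,\qquad \frac{X_j-A_j}{\lambda}\to\iota_jq_j
\end{equation}
in $C^\infty$ on compact sets as $\lambda\to0$. Here $\iota_j$ is a linear isomorphism of $\RRR^n$ onto $\Pi_j-A_j$.
\end{lemma}

\begin{proof}
At $\Gamma$ the forms $\alpha_j$ are independent, and their common kernel consists of the displacements of the $X_j$ along the $\Pi_j$. Identify all the spaces $v_j^\perp$ with $v_0^\perp$ by means of the reflections. A displacement along $\Pi_j$ then has the same projection $q_j$ to $v_j^\perp$ and to $v_{j+1}^\perp$. On the kernel $dw_j=(dq_j-dq_{j-1})/|A_j-A_{j-1}|$, and so $|A_j-A_{j-1}|\,d\alpha_j=d\langle q_{j-1},dq_j\rangle$ there.

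Extend the $q_j$ to functions on $\mathcal M$, using the labels for $j=0,n$, and choose $u_j$ with $du_j=|A_j-A_{j-1}|\alpha_j$ at $\Gamma$. By Taylor's formula the rescaled form tends to $du_j$ plus a form in $q$ with linear coefficients. The latter differs from $\langle q_{j-1},dq_j\rangle$ by the differential of a quadratic form, which we add to $u_j$.
\end{proof}

The vanishing of the limit forms says that $q_{j-1}$ is a gradient function of $q_j$, as in the periscope theorem.

\section{The model system}\label{s3}

Let $J_0,\dots,J_n$ be invertible matrices such that all $S_j=J_{j-1}^TJ_j$ are symmetric. Substitute $q_j=J_j(x+z_j)$, with $z_0=z_n=0$, in the limit forms (\ref{parax}). After adding quadratic forms to the $u_j$ we obtain
\begin{equation}\label{model}
\beta^0_j=du_j-\langle S_j(z_j-z_{j-1}),dx\rangle+\tfrac12\langle S_jz_{j-1},dz_j\rangle-\tfrac12\langle S_jz_j,dz_{j-1}\rangle,
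\end{equation}
as one checks by comparing differentials. Put $B_j=S_j^{-1}$. Linearizing the equations $\beta^0_j=0$ at $u=z=0$ and eliminating $z$ gives $\sum B_j\nabla u_j=0$. We therefore put
$$
M(\xi)=(B_1\xi,\dots,B_n\xi),\qquad p(\xi)=\det M(\xi).
$$
Call $\xi\in\RRR^n$ \emph{singular} if $\nabla p(\xi)=0$, and \emph{regular} otherwise. Let $\mathcal S$ be the cone of singular vectors and $\Sigma$ the hypersurface of regular zeros of $p$.

For $c\in\ker M(\xi)$ put $Z_j=\sum_{i\le j}c_iB_i\xi$, so that $Z_0=Z_n=0$. On $\Sigma$ the kernel is a line, and locally we choose its generator $c(\xi)$ smooth and homogeneous of degree $0$. For $k\in T_\xi\Sigma$ define
$$
V(\xi,k)=\sum_j\omega_j(Z,\pl_kZ)B_j\xi,\qquad
\omega_j(Z,Z')=\langle S_jZ_{j-1},Z'_j\rangle-\langle S_jZ_j,Z'_{j-1}\rangle.
$$
The forms $\omega_j$ are skew, so another choice of $c$ multiplies $V$ by a positive number. This vector will describe the interaction of two waves with close frequencies.

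We call the tuple $(B_j)$ \emph{admissible} if there are finitely many smooth arcs $\gamma_a:[-1,1]\to\Sigma$, each in a conic piece of $\Sigma$ that is a graph over a coordinate hyperplane, such that:
\begin{itemize}
\item[(A1)] $\gamma_a(\theta)$ and $\gamma_a'(\theta)$ span a plane whose nonzero vectors are regular;
\item[(A2)] all sums of two or three vectors of the form $\pm\gamma_a(\theta)$, with independent choices of sign, $a$, and $\theta$, are regular, except for $\gamma_a(\theta)-\gamma_a(\theta)$;
\item[(A3)] for each singular $k\neq0$, the space $\RRR^n$ is spanned by the columns of $M(k)$ and the vectors $V(\gamma_a(\theta),k)$, where $\theta\in(-1,1)$ is a simple zero of $\langle k,\nabla p(\gamma_a(\theta))\rangle$.
\end{itemize}
If $\mathcal S=\{0\}$, no arcs are needed. Let $\mathcal T$ be the space of all $n$-tuples of symmetric matrices if $n\le4$, and of those with $B_1,B_2,B_3$ diagonal if $n\ge5$.

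\begin{lemma}\label{l3}
Almost every tuple in $\mathcal T$ is admissible, and remains so when $B_n$ is replaced by any invertible matrix $\sum t_jB_j$ with $t_n\ne0$.
\end{lemma}

\begin{proof}
Let $n\le4$. For $\xi\ne0$ the map $(B_j)\mapsto M(\xi)$ is onto. By Sard's theorem, for almost every tuple, $M$ is transversal on $\RRR^n\setminus\{0\}$ to the manifolds of matrices of given rank. Then $\mathcal S\setminus\{0\}$ is the set where the corank is at least 2. It is a cone of codimension at least 4, hence empty. The replacement of $B_n$ does not change $\mathcal S$.

Let $n\ge5$, and let $e_1,\dots,e_n$ be the standard basis. We claim that almost every tuple has the following properties for all $i$. They too are unaffected by the replacement.
\begin{itemize}
\item[(i)] $M(e_i)$ has corank 2, and the $2\times2$ Schur complement $Y(\xi)$ of an invertible block of $M(\xi)$ is a submersion at $e_i$.
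\item[(ii)] There is no $k\in\mathbb C^n\setminus\mathbb Ce_i$ such that $M(e_i+tk)$ has corank at least 2 for all $t$.
\item[(iii)] $\dim\mathcal S\le n-4$.
\end{itemize}
The first three columns of $M(e_i)$ are parallel to $e_i$, so its corank is always at least 2. Thus (i) is Zariski open. So is (ii), by compactness of projective space. It suffices to give an example of each for $i=1$.

Let $d_l\in\RRR^3$ consist of the $l$th diagonal entries of $B_1,B_2,B_3$, and assume that any three $d_l$ are independent. Choose $B_4e_1,\dots,B_ne_1$ so that the range of $M(e_1)$ is the kernel of a map $\RRR^n\to\RRR^2$ taking $e_1$ to $0$, $e_2,e_3$ to $(1,0)$, and $e_4,e_5$ to $(0,1)$. The kernel of $M(e_1)$ is $d_1^\perp\subset\RRR^3$, and $M(e_l)c=\langle c,d_l\rangle e_l$ on it. For $l=2,3,4,5$ these maps from the kernel to the cokernel are independent, which gives (i).

For (ii) take $B_1=e_1e_1^T$, $B_2=\mathrm{Id}$, $B_3=0$, and
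$$
B_j=e_je_j^T+e_j(e_1+e_2)^T+(e_1+e_2)e_j^T,\qquad j\ge4.
$$
We may assume $k_1=0$. If the corank is at least 2, then for small $t\neq0$ the vector $k$ lies in the span of the vectors $(1+tk_2+tk_j)e_j+tk_je_2$, $j\ge4$. Letting $t\to0$ gives $k_2=k_3=0$, and then $\sum k_j^2/(1+tk_j)\equiv0$. Looking at the poles, we get $k=0$.

If $\xi$ has at least three nonzero coordinates, the first three columns of $M(\xi)$ are independent and the others can be varied freely. So (iii) holds on this set, by Sard's theorem as before. Near $e_i$ the function $p$ is a nonvanishing multiple of $\det Y$, whence $\mathcal S=\{Y=0\}$ there. By (ii), $\mathcal S$ contains no coordinate 2-plane, so it meets these planes in dimension at most $1\le n-4$. This proves the claim.

Now fix a singular $k\ne0$ and an index $i$ with $k\notin\RRR e_i$. By (ii), the constant field $k$ is not tangent to the manifold $\{Y=0\}$ throughout any neighborhood of $e_i$. Choose $\xi_*$ on this manifold, close to $e_i$, with $K=\pl_kY(\xi_*)\ne0$, and a basis $c,c'$ of $\RRR^2$ with $Kc\ne0$. By (i), the equations
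$$
Y(\xi)c=0,\qquad Y(\xi)c'=\eps\,\pl_kY(\xi)c
$$
have solutions $\xi=\xi_\eps$ tending to $\xi_*$ as $\eps\to0$. For small $\eps\neq0$ the matrix $Y(\xi)$ has rank one and $\pl_k\det Y(\xi)=0$. Thus $\xi\in\Sigma$ and $k\in T_\xi\Sigma$. The derivative of the kernel vector of $Y$ along $k$ is $-c'/\eps$ modulo $c$, so
$$
-\eps V(\xi_\eps,k)\to\sum_j\omega_j(Z,Z')B_j\xi_*,
$$
where $Z,Z'$ correspond to a basis of $\ker M(\xi_*)$. Up to a nonzero factor the limit does not depend on this basis. At $\xi_*=e_i$ we can take $Z_1=Z_2'=e_i$, with all other components zero, and the sum equals $\langle S_2e_i,e_i\rangle B_2e_i=e_i$. Hence the line spanned by $V(\xi,k)$ can be made arbitrarily close to $\RRR e_i$. If $k\in\RRR e_i$, then $e_i$ lies in the range of $M(k)$. So, as $i$ varies, these vectors and the columns of $M(k)$ span $\RRR^n$.

The limit $K'$ of $Y(\xi_\eps)/\eps$ is nonzero and kills $c$, so $K$ and $K'$ are independent. The quadratic form $\det$ is nondegenerate and $Y$ is a submersion. Therefore $\pl_k\nabla p(\xi_\eps)$ and $\nabla p(\xi_\eps)/\eps$ have independent limits, and $\pl_k\pl_\zeta p(\xi)\ne0$ for generic $\zeta\in T_\xi\Sigma$. A generic $\zeta$ also avoids $\mathcal S+\RRR\xi$, by (iii). Draw a short arc through $\xi$ in the direction $\zeta$ that projects to a segment in a graph chart. It satisfies (A1), and the arcs obtained for the various $i$ satisfy (A3) near $k$. By compactness, finitely many arcs satisfy (A1) and (A3), and this persists under small perturbations.

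It remains to arrange (A2). Near the arcs the Gauss map of $\Sigma$ has nonzero differential. By (iii), a condition $m\xi+\xi_0\in\mathcal S$ with $m\ne0$ and $\xi_0$ fixed has codimension at least 3 in $\Sigma$. The condition $\xi\pm\xi'\pm\xi''\in\mathcal S$ has codimension at least 4 in $\Sigma^3$ near the arcs. Indeed, the sum is a submersion where $T_\xi\Sigma\ne T_{\xi'}\Sigma$, while the equality of these hyperplanes is a further nontrivial condition on $(\xi,\xi')$. Perturb the arcs among those given in the charts by polynomials of degree at most 2. Their values at two or three distinct pairs $(a,\theta)$ depend submersively on the coefficients. The number of parameters $\theta$ is less than the codimension, and all the sets are semialgebraic, so generic coefficients avoid these conditions. The remaining sums in (A2) are nonzero multiples of points of $\Sigma$.
\end{proof}

\begin{lemma}\label{l4}
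Given $F\in GL(n,\RRR)$, every nonempty open subset of $O(n)$ contains a matrix $O$ for which $J_0,\dots,J_n$ can be chosen with $J_n=OFJ_0$ and $(B_j)$ admissible.
\end{lemma}

\begin{proof}
The tuple and $G=J_0$ determine the $J_j$. The condition $J_n=OFJ_0$ reads
\begin{align*}
B_1^{-1}B_2\cdots B_{n-1}B_n^{-1}&=G^TOFG &&(n\text{ odd}),\\
B_1B_2^{-1}\cdots B_{n-1}B_n^{-1}&=G^{-1}OFG &&(n\text{ even}).
\end{align*}
We use the theorem of Frobenius that every real square matrix is a product of two real symmetric ones \cite{Bo}.

Let $n$ be odd. Each component of $O(n)$ contains an $O$ with $OF$ symmetric and definite. There the map $(G,O)\mapsto G^TOFG$ is a submersion at $G=\mathrm{Id}$: variations of $G$ give all symmetric matrices, and variations of $O$ give all skew parts. By analyticity it is a submersion for a dense set of $O$. Fix such an $O$, and solve the equation with $G=B_1=\dots=B_{n-2}=\mathrm{Id}$. Now pass to a nearby admissible tuple and adjust $G$ and $O$.

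Let $n$ be even. The matrix $F'=OF$ has simple spectrum for a dense set of $O$. Indeed, one may assume $F$ diagonal, and then a signed cyclic permutation gives an example in each component. Fix such an $O$ and an invertible symmetric $B$ with $F'B$ symmetric. Then $gB$ is symmetric for all $g$ in the $n$-dimensional algebra $\mathcal A=\RRR[F']$. We take $B_j=g_jB$, where $g_1,\dots,g_n$ is a basis of $\mathcal A$ made of invertible elements with $g_1g_2^{-1}\cdots g_n^{-1}=F'$.

For $n=2$ take $g_1=F'$, $g_2=\mathrm{Id}$. For $n\ge4$ choose any independent invertible $g_1,\dots,g_{n-3}$. The equation becomes $g_n=hg_{n-1}g_{n-2}^{-1}$ with a given invertible $h$, and generic $g_{n-2},g_{n-1}$ yield a basis. To see this, identify $\mathcal A\otimes\mathbb C$ with $\mathbb C^n$ so that the first three coordinate vectors are independent modulo $g_1,\dots,g_{n-3}$. For $g_{n-2}=(t,1,t^{-2},1,\dots,1)$ and $g_{n-1}=(1,t,1,\dots,1)$, the directions of $g_{n-2},g_{n-1},g_n$ tend to those three as $t\to\infty$.

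If $n\ge6$, then $\mathcal A$ has at least three primitive idempotents, and we take $g_1,g_2,g_3$ in their real span. The matrix $B$ is block diagonal with respect to these idempotents, so $B_1,B_2,B_3$ are simultaneously congruent to diagonal matrices. A congruence only changes $G$. Thus in all cases we have a solution in $\mathcal T$.

Replace $B_n$ by $\sum t_jB_j$ and conjugate the product by a variable matrix. Variations of $t$ span $\mathcal A$, and commutators with $F'$ span a complement of $\mathcal A$. So we have a submersion onto matrices, and the equation remains solvable for a nearby tuple from Lemma \ref{l3}.
\end{proof}

\section{Smooth solutions}\label{s4}

Write $y=(u,z_1,\dots,z_{n-1})$, and let $\BB_r$ be the ball $|x|\le r$. We consider $n$-tuples $\beta$ of real 1-forms on $\{|x|\le1,\ |y|\le1\}$.

\begin{theorem}\label{t2}
Let $(B_j)$ be admissible and $\eta>0$. There are $r>0$ and a $C^\infty$-open neighborhood $\mathcal N$ of $\beta^0$ such that every $\beta\in\mathcal N$ vanishes on the graph of a $C^\infty$ function $y$ on $\BB_r$ with $\|y\|_{C^1}\le\eta$.
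\end{theorem}

It suffices to let $\beta$ run through a sequence converging to $\beta^0$, and to solve the equations on a common ball for all but finitely many terms. All constants below are uniform along this sequence. Using a cutoff, we let $\beta=\beta^0$ for $|x|\ge1$. Let $\Phi(y)\in(\RRR^n)^n$ be the pull-back of $\beta$ to the graph of $y$. This is a quasilinear operator of first order.

We write $\|\cdot\|$ for the norm in $L^2(\RRR^n)$ and $D=-i\pl$. The \emph{spectrum} of a function is the support of its Fourier transform. The letter $N_0$ denotes exponents that depend only on $n$ and may grow from line to line. We shall choose large integers $N,L_0,l_0$ in this order, then decrease $\eta$, and then take a large parameter $\mu$. We may assume that $\beta$ is $\eta$-close to $\beta^0$ in $C^{l_0+3}$.

Until the final iteration, $y$ is a real function such that
\begin{equation}\label{ass}
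\text{the spectrum of $y$ lies in }\{|\xi|\le\mu\},\qquad\|y\|_{C^{l_0}}\le\eta.
\end{equation}
Constants do not depend on $y$ or $\mu$. By \emph{the model} we mean the case $\beta=\beta^0$, $y=0$.

A function is \emph{tame} if $\|a\|_{C^j}\le C_j(1+\mu^{j-l})$ for all $j$, where $l$ is $l_0$ minus a number independent of $l_0$. By Bernstein's inequality $y$ is tame. By the chain rule and Gronwall's inequality, tameness survives differentiation, products, composition, the implicit function theorem, and the solution of ordinary differential equations. A function is \emph{$\nu$-smooth} if $\|g\|_{C^j}\le C_j\mu^C\nu^j$ for all $j$, with one exponent $C$. It is \emph{negligible} if $\|g\|_{C^j}=O(\mu^{-L})$ for all $j$ and $L$. We use two elementary facts.
\begin{itemize}
\item[(F1)] Let $g$ be $\nu$-smooth on a ball $\BB$, with $\mu\le\nu\le\mu^2$, and let $\sigma>0$. Up to a negligible error, $g$ coincides on $\BB$ with a function that has spectrum in $\{|\xi|\le\nu\mu^\sigma\}$ and norm at most $C\|g\|_{L^2(\BB)}$.
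\item[(F2)] Let $a$ and $\psi/\rho$ be tame on $\BB_2$, with $\psi$ real, $\rho\ge\mu^{1.01}$, and $|\nabla\psi-\xi_0|\le\delta\rho$ for a fixed $\delta>0$. Up to a negligible error, $ae^{i\psi}$ coincides on $\BB_1$ with a function of bounded norm and spectrum in $\{|\xi-\xi_0|\le2\delta\rho\}$.
\end{itemize}
For (F1), apply an extension operator that is bounded on all Sobolev spaces $H^j$, and truncate the Fourier transform. For (F2), multiply by a cutoff and integrate by parts in the Fourier integral; each step gains $C\mu/|\xi-\xi_0|$.

\subsection{The linearized equation}

For a variation $\dot y=(\dot u,\dot z)$ put $U=\beta(\dot y)\in\RRR^n$. The pair $(U,\dot z)$ determines $\dot y$ pointwise. By Cartan's formula,
$$
\Phi'(y)\dot y=\nabla U+\Theta U+\Omega\dot z,
$$
with matrices $\Theta,\Omega$ that depend smoothly on $x,y,\nabla y$. In the model $\Theta=0$ and $(\Omega\dot z)_j=-S_j(\dot z_j-\dot z_{j-1})$. This map is injective, and its image is the kernel of $\pi_0g=\sum B_jg_j$. In general, let $\pi(x)$ be the orthogonal projection onto $(\mathrm{im}\,\Omega)^\perp$ followed by $\pi_0$, and put
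$$
PU=\pi(\nabla U+\Theta U).
$$
Given $U$ and $g$, define a variation $I(U,g)$ by $\dot z=(\Omega^T\Omega)^{-1}\Omega^T(g-\nabla U-\Theta U)$. Then, pointwise,
\begin{equation}\label{red}
|\Phi'(y)I(U,g)-g|\le C|PU-\pi g|.
\end{equation}
Write $IU=I(U,0)$ and $Q(U,U')=\pi\Phi''(y)(IU,IU')$. Thus $Q$ is a real symmetric bilinear differential operator of total order 3.

The real operator $P$ has principal symbol $iM(x,\xi)$, with tame coefficients that are $O(\eta)$-close to those of $iM(\xi)$. Put $p(x,\xi)=\det M(x,\xi)$. The adjugate matrix gives a differential operator $P^\sharp$ of order $n-1$ such that $PP^\sharp=p(x,D)$ modulo terms of lower order. The next lemma is a quantitative form of solvability for real principal type. It is proved in the Appendix.

\begin{lemma}\label{l5}
There is $\eta_0=\eta_0(n)>0$ with the following property. Let $\nu\ge2$ and
$$
H=h_0+\langle v,D\rangle+\sum_{|\alpha|\le n}(\nu a_\alpha(x)+b_\alpha(x))(D/\nu)^\alpha.
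$$
Here $h_0=O(\nu)$ is a real constant, $v$ is a real unit vector, the $b_\alpha$ are tame matrices, and the $a_\alpha$ are tame real scalars with $\|a_\alpha\|_{C^1(\BB_2)}\le\eta_0$. For every $g$ with spectrum in $\{|\xi|\le\nu\}$ there is $U$, linear in $g$, with spectrum in $\{|\xi|\le4\nu\}$ and
$$
\|U\|\le C\|g\|,\qquad\|HU-g\|_{H^1(\BB_1)}\le C\nu^{-1}\|g\|.
$$
If $\nu\ge\mu^{1.01}$, then $(HU-g)/\|g\|$ is negligible on $\BB_1$.
\end{lemma}

\begin{corollary}\label{c1}
Let $\mathcal K$ be a compact set of regular unit vectors. Let $\delta$ be small in terms of $\mathcal K$, and $\eta$ small in terms of $\delta$. Suppose that the spectrum of $g$ lies in the ball of radius $\delta\rho\ge2$ about $\rho\xi_0$, where $\xi_0\in\mathcal K$. Then there is $U$, linear in $g$, with spectrum in the concentric ball of radius $4\delta\rho$ and
$$
\|U\|\le C\|g\|,\qquad\|PP^\sharp U-g\|_{H^1(\BB_1)}\le C\rho^{-1}\|g\|.
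$$
If $\rho\ge\mu^{1.02}$, the error divided by $\|g\|$ is negligible on $\BB_1$.
\end{corollary}

\begin{proof}
Conjugate $PP^\sharp$ by $e^{i\rho\langle\xi_0,x\rangle}$ and divide by $\rho^{n-1}|\nabla p(\xi_0)|$. The result has the form $H$, with $\nu=\delta\rho$ and with $h_0,v$ taken from the model. The $a_\alpha$ are $O(\eta/\delta)$ for $|\alpha|\le1$ and $O(\delta)$ for $|\alpha|\ge2$.
\end{proof}

\subsection{Waves and their interaction}

Fix one of the arcs $\gamma$. Write $x=(t,x')$ and $\xi=(\tau,\kappa)$, so that near the arc $\Sigma$ is a graph $\tau=\tau_0(\kappa)$, and let $\kappa(\theta)$ be the projection of $\gamma(\theta)$. For $\kappa$ in a conic neighborhood of this projection, solve
$$
p(x,\nabla\varphi)=0,\qquad\varphi|_{t=0}=\langle\kappa,x'\rangle
$$
by characteristics. For small $\eta$ we get a real solution $\varphi(x,\kappa)$ on $\BB_2$, homogeneous of degree 1 in $\kappa$ and $O(\eta)$-close to $\langle\kappa,x'\rangle+t\tau_0(\kappa)$. Since the characteristic is simple, the construction of Lax \cite{La} gives amplitudes $a_j(x,\kappa)$, homogeneous of degree $-j$, with
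$$
W_\kappa=e^{i\varphi}(a_0+\dots+a_{L_0}),\qquad PW_\kappa=e^{i\varphi}Pa_{L_0}.
$$
They are found from $M(x,\nabla\varphi)a_0=0$ and $iM(x,\nabla\varphi)a_{j+1}=-Pa_j$, whose solvability conditions are linear ordinary differential equations along the characteristics. We prescribe that at $t=0$ the kernel component of $a_0$ is the orthogonal projection of $c(\xi)$, and that those of the other $a_j$ vanish. Then $a_0$ is real, and in the model $W_\kappa=c(\xi)e^{i\langle\xi,x\rangle}$. For $|\kappa|$ of order one, $\varphi$ and the $a_j$ are tame in $(x,\kappa)$.

Put $\Lambda=\mu^{1.8}$, and let $|\kappa|$ be of order $\Lambda$. After division by a constant of order $\Lambda^{n-1}$, the operator $e^{-i\varphi}PP^\sharp e^{i\varphi}$ has the form $H$ with $\nu=\mu^{1.01}$. Indeed, its top term $p(x,\nabla\varphi)$ vanishes, and the scalar coefficients are $O(\eta+\nu/\Lambda)$. So (F1) and Lemma \ref{l5} give corrected waves
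$$
\widetilde W_\kappa=W_\kappa+P^\sharp(e^{i\varphi}U_\kappa),\qquad\|\widetilde W_\kappa-W_\kappa\|_{C^2(\BB_1)}\le\mu^{N_0-L_0},
$$
such that $P\widetilde W_\kappa$ is negligible on $\BB_1$ and $U_\kappa$ has spectrum in $\{|\xi|\le4\mu^{1.01}\}$.

We sample the frequencies on a lattice of the kind used by Frolov \cite{Fr} for numerical integration:
$$
\mathcal L=\mu^{-0.7}\{(a+b\sqrt2,\ a-b\sqrt2):\ a,b\in\mathbb Z\}.
$$
For each arc and each point $(s,\theta)\in\mathcal L$ with $|s-1|\le\delta_0$, $|\theta|\le1$, take the vector $\Lambda s\gamma(\theta)$. Enumerate all these vectors as $\xi_j$, with projections $\kappa_j$. By (A1) and (A2), a small constant $\delta_0$ ensures the following.
\begin{itemize}
\item[(F3)] The directions of all sums of two or three vectors $\pm\xi_j$, other than $\xi_j-\xi_j$, lie in a fixed compact set of regular vectors. These sums have length of order $\Lambda$, except for differences $\xi_i-\xi_j$ on the same arc, whose length is of order $|\kappa_i-\kappa_j|\ge\mu^{1.1}/C$.
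\end{itemize}
Here (A1) covers the differences with close values of $\theta$, and (A2) covers the rest.

The next lemma replaces the inverse of $P$.

\begin{lemma}\label{l6}
There is $r\in(0,1/2)$ with the following property. Let $e$ be a real $\RRR^n$-valued function with spectrum in $\{|\xi|\le\nu\}$, where $\mu\le\nu\le\mu^{1.04}$. Then there are a real function $U$ and functions $G_j(k')$ supported in $\{|k'|\le C\nu\}\subset\RRR^{n-1}$ such that
$$
\Big\|PU+2\,\mathrm{Re}\sum_j\int Q(W_{\kappa_j+k'},\ov{W_{\kappa_j}})\,G_j(k')\,dk'-e\Big\|_{L^2(\BB_r)}\le C\mu^{-1}\|e\|,
$$
$\sum_j\|G_j\|_{L^1}\le\mu^{N_0}\|e\|$, and $\|U\|_{C^l(\BB_1)}\le C_l\mu^{N_0}\nu^l\|e\|$ for all $l$.
\end{lemma}

\begin{proof}
We first work with continuous parameters: $\kappa=\Lambda s\kappa(\theta)$, with $s$ fixed for the moment, and $|k'|\le\mu^{1.05}$. Write
$$
\Lambda^{-2}Q(W_{\kappa+k'},\ov{W_\kappa})=e^{i\psi}b,\qquad\psi(x)=\varphi(x,\kappa+k')-\varphi(x,\kappa).
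$$
The function $\Lambda^2b$ is a sum of terms homogeneous in $(\kappa,k')$ of degrees $3,2,\dots$. The term of degree 3 is purely imaginary, because $a_0$ is real. It vanishes at $k'=0$, because $Q(W_\kappa,\ov{W_\kappa})$ is real. Hence $b$ is a symbol of order 1 in $k'$, uniformly in $\Lambda$.

In the model, the $z$-component of $IW_\kappa$ is $iZe^{i\langle\xi,x\rangle}$. If $\xi^+,Z^+$ correspond to $\kappa+k'$, then (\ref{model}) gives
\begin{equation}\label{inter}
\Lambda^2b=\frac i2\sum_j\omega_j(Z,Z^+)B_j(\xi+\xi^+)=iV(\xi,k)+O(\Lambda|k'|^2),
\end{equation}
where $k\in T_\xi\Sigma$ is the vector that projects to $k'$.

Let $k_0$ be a singular unit vector, and $\theta_0$ a simple zero as in (A3). We have $\psi(x)-\psi(\tilde x)=\langle x-\tilde x,\Xi\rangle$, where $\Xi$ is the mean of $\nabla\psi$ over the segment $[\tilde x,x]$. Up to relative errors $O(\eta+|k'|/\Lambda)$, also in the derivatives,
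$$
\Xi=\big(\langle k',\nabla\tau_0(\kappa(\theta))\rangle,\ k'\big).
$$
This map takes $(\theta_0,k_0')$ to $k_0$, and it is a local diffeomorphism there because the zero is simple. So $(\theta,k')\mapsto\Xi$ is a change of variables, with uniform symbol estimates, whose image contains the part $1\le|\Xi|\le5\nu$ of a fixed cone about $k_0$. Let $\varrho(x,\xi)$ be a row of symbols of order $-1$ supported in this set. For $g$ supported in $\BB_1$ put
\begin{equation}\label{T}
Tg(x)=\iiint e^{i\psi(x)}b(x)\,e^{-i\psi(\tilde x)}\varrho(\tilde x,\nabla\psi(\tilde x))g(\tilde x)\Big|\det\frac{\pl\nabla\psi(\tilde x)}{\pl(\theta,k')}\Big|\frac{d\tilde x\,dk'\,d\theta}{(2\pi)^n}.
\end{equation}
In the variable $\Xi$ this is a pseudodifferential operator with an amplitude of order 0, equal to $b\varrho$ at $x=\tilde x$. Recall that such an operator differs from the one with symbol $b\varrho$ by an operator bounded from $L^2(\BB_1)$ to $H^1(\BB_1)$, with norm controlled by finitely many seminorms of the amplitude \cite[Ch.~I]{Sh}. Likewise, $g\mapsto P(e_l\varrho(\tilde x,D)g)$ has principal symbol $iM(x,\xi)e_l\varrho$; here $\varrho(\tilde x,D)$ is the operator with amplitude $\varrho(\tilde x,\xi)$.

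By (A3) and (\ref{inter}), we can choose $n$ columns of the two kinds, $b$ and $iM(x,\xi)e_l$, that form an elliptic matrix symbol of order 1 for large $\xi$ in a fixed small cone about $k_0$. Cover $\mathcal S\setminus\{0\}$ by finitely many such cones, and take a conic partition of unity subordinate to them and to the set of regular vectors. Multiply it by $\vartheta(\xi/\nu)$, where $\vartheta$ is a real cutoff equal to 1 for $|\xi|\le4$ and to 0 for $|\xi|\ge5$, and discard bounded frequencies.

In each of the cones, let the $\varrho$'s be the rows of the inverse matrix, multiplied by the member of the partition. Split the regular member into pieces supported in small balls, boundedly many in each dyadic shell, and apply Corollary \ref{c1}; the errors are summable in $H^1$. Finally, average in $s$ against a smooth bump supported in $|s-1|<\delta_0$. We obtain a linear operator $\mathbf T$, a sum of averaged terms (\ref{T}) and a term $PU$, such that on $\BB_1$
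$$
\mathbf Tg=\vartheta(D/\nu)g+Rg,\qquad\|Rg\|_{H^1(\BB_1)}\le C\|g\|.
$$

Let $0\le\chi\le1$ be a cutoff equal to 1 on $\BB_r$ and supported in $\BB_{2r}$. By the Sobolev and H\"older inequalities, $\chi R$ has norm at most $Cr^{1/2}$ on $L^2$. Fix $r$ so that this is below $1/2$, and solve $g+\chi Rg=\chi e$. On $\BB_r$ we get
$$
\mathbf Tg-e=(\vartheta(D/\nu)-1)(\chi e-\chi Rg),
$$
and the right hand side has norm at most $C\nu^{-1}\|e\|$.

It remains to replace the integrals over $(s,\theta)$ by sums over $\mathcal L$, weighted by its covolume. Derivatives of $\psi$ in $\theta$ are $O(|k'|)=O(\mu^{1.05})$. The part of $\psi$ linear in $k'$ does not depend on $s$, by homogeneity, so derivatives involving $s$ are $O(|k'|^2/\Lambda)=O(\mu^{0.3})$. Hence the Fourier transform of the integrand in $(s,\theta)$ is at most
$$
C\mu^{N_0}\|e\|\,\big(1+\mu^{-0.3}|\hat s|+\mu^{-1.05}|\hat\theta|\big)^{-l},
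$$
where $l$ is as large as we wish if $l_0$ is large. A nonzero point of the lattice dual to $\mathcal L$ satisfies $|\hat s\hat\theta|\ge\mu^{1.4}/8$, since $|a^2-2b^2|\ge1$ for integers $(a,b)\neq(0,0)$. At such a point the bracket is at least $\mu^{0.025}/C$. By Poisson summation, the replacement costs at most $\mu^{-1}\|e\|$. Now take real parts. The bounds on $G_j$ and $U$ follow from the formulas, since all frequency integrations are over a ball of radius $C\nu$.
\end{proof}

\subsection{The iteration}

The waves $W_{\kappa_j}$ have a self-interaction
$$
\Psi_\mu(y)=\sum_j\Phi''(y)(IW_{\kappa_j},I\ov{W_{\kappa_j}}).
$$
The phases cancel in this expression, so it is $\mu^{N_0}$ times a tame function. It vanishes in the model, because the $\omega_j$ are skew. By the Lipschitz dependence of solutions of ordinary differential equations on their coefficients,
\begin{equation}\label{lip}
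\|\Psi_\mu(y)-\Psi_\mu(\tilde y)\|_{L^2(\BB_1)}\le\mu^{N_0}\|y-\tilde y\|_{C^{l_0}}.
\end{equation}

\begin{predl}\label{p1}
There are $N$ and $N_1$ such that the following holds for every integer $m\ge N_1$ and all $\mu\ge\mu(m)$, with $\eps=\mu^{-m}$. Let $y$ satisfy (\ref{ass}), and let $h$ be real, with spectrum in $\{|\xi|\le\mu^{1.01}\}$ and $\|h\|\le\mu^{-N}$. Then there is a real $y^+$ with spectrum in $\{|\xi|\le\mu^{1.9}\}$ such that $\|y^+-y\|\le\eps\mu^{N_1}$ and
$$
\|\Phi(y^+)-\Phi(y)-\eps^2(\Psi_\mu(y)+h)\|_{L^2(\BB_r)}\le\eps^4\mu^{N_1}.
$$
\end{predl}

\begin{proof}
We look for $y^+=y+\eps Y_1+\eps^2Y_2+\eps^3Y_3$. By Taylor's formula, we need to solve
\begin{align*}
\Phi'Y_1&=0,\\
\Phi'Y_2&=g_2:=\Psi_\mu(y)+h-\tfrac12\Phi''(Y_1,Y_1),\\
\Phi'Y_3&=g_3:=-\Phi''(Y_1,Y_2)-\tfrac16\Phi'''(Y_1,Y_1,Y_1)
\end{align*}
up to errors $O(\eps^4)$ in $L^2(\BB_r)$. By (\ref{red}), the first equation holds for
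$$
Y_1=I\sum_j(w_j+\ov{w_j}),\qquad w_j=\widetilde W_{\kappa_j}+\int\widetilde W_{\kappa_j+k'}\,G_j(k')\,dk'.
$$

\emph{The diagonal terms.} We choose $G_j$ and a real $U_0$ so that the defect
$$
e=\pi(\Psi_\mu(y)+h)-PU_0-\sum_jQ(w_j,\ov{w_j})
$$
is $O(\eps^4)$ in $L^2(\BB_r)$. Start with $G_j=0$, $U_0=0$. Then $e$ is $\mu^{1.01}$-smooth, and its norm is at most $C\mu^{-N}$ if $L_0$ is large. Apply (F1) to $e$ with $\sigma=1/(800m)$, then apply Lemma \ref{l6}, and add its output to $G_j$ and $U_0$. Up to a negligible term, the norm of the defect is multiplied by at most
$$
C\mu^{-1}+\mu^{N_0-L_0}+\mu^{N_0-N}\le\mu^{-1/2}.
$$
Here the second term accounts for $\widetilde W-W$. The third accounts for the terms quadratic in the $G_j$, whose total $L^1$ norm stays below $\mu^{N_0-N}$. The inequality fixes our choice of $N$ and $L_0$. A $\nu$-smooth defect is replaced by a $\nu\mu^\sigma$-smooth one. So we can repeat this step $8m$ times with $\nu\le\mu^{1.04}$, which gives the required accuracy. The final $U_0$ is $\mu^{1.04}$-smooth, and the $G_j$ are supported in $\{|k'|\le\mu^{1.05}\}$.

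\emph{The other quadratic terms.} The rest of $\pi g_2$ consists of the terms $Q(w_i,w_j)$, their conjugates, and $Q(w_i,\ov{w_j})$ with $i\ne j$. Consider one of them. Let $\xi_0=\pm\xi_i\pm\xi_j$ be the corresponding sum, and $\rho=|\xi_0|\ge\mu^{1.1}/C$. The term is a superposition of exponentials $e^{i\psi}$ multiplied by powers of $\Lambda$, tame functions, and functions with spectrum in $\{|\xi|\le8\mu^{1.01}\}$. Here $\psi/\rho$ is tame and
$$
|\nabla\psi-\xi_0|\le C\eta\rho+C\mu^{1.05};
$$
for a difference on one arc this follows from the mean value theorem in $\kappa$. By (F2) and (F3), Corollary \ref{c1} applies, with $\delta$ as small as we wish once $\eta$ is small. Summing the solutions and taking the real part, we get $U_1$ such that $PU_1$ equals this part of $\pi g_2$ up to a negligible error. Put $Y_2=I(U_0+U_1,g_2)$.

\emph{The cubic terms.} Up to negligible errors on $\BB_1$, the terms of $Y_1$ have spectra within $C\delta\Lambda$ of the vectors $\pm\xi_j$. Those of $Y_2$ have spectra within $C\delta\Lambda$ of the sums $\pm\xi_i\pm\xi_j$, including zero. So the terms of $\pi g_3$ have spectra within $C\delta\Lambda$ of the triple sums. For small $\delta$, (F3) and Corollary \ref{c1} give a real $U_2$ with $PU_2-\pi g_3$ negligible. Put $Y_3=I(U_2,g_3)$.

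By construction $\|Y_i\|_{C^l(\BB_1)}\le C_l\mu^{N_0}\Lambda^l$ for all $l$, where $C_l$ may depend on $m$ but $N_0$ does not. By (F1), we may replace the $Y_i$ by real functions with spectrum in $\{|\xi|\le\mu^{1.9}\}$. The Taylor remainder is at most $\eps^4\mu^{N_0}$.
\end{proof}

One step squares the error $\eps^2$ and raises the frequency only to the power $1.9<2$. This is what makes the iteration converge.

\begin{proof}[Proof of Theorem \ref{t2}]
Take a large $m_0$, then a large $\mu_0$, and put $\mu_{i+1}=\mu_i^{1.9}$ and $\eps_i=\mu_i^{-m_i}$. Here $m_i\le m_{i+1}\le m_i+1$, and $m_i\to\infty$ so slowly that each $\mu_i$ is as large in terms of $m_i$ as the estimates below require. Write $\Psi_i=\Psi_{\mu_i}$. We construct $y_i$ satisfying (\ref{ass}) with $\mu=\mu_i$ and
\begin{equation}\label{ind}
\|\Phi(y_i)+\eps_i^2\Psi_i(y_i)\|_{L^2(\BB_r)}\le\eps_i^2\mu_i^{-N-1}.
\end{equation}
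Take $y_0=0$. The left hand side vanishes in the model, so (\ref{ind}) holds for $i=0$ and all but finitely many $\beta$ in our sequence.

Given $y_i$, put
$$
h=-\eps_i^{-2}\big(\Phi(y_i)+\eps_i^2\Psi_i(y_i)+\eps_{i+1}^2\Psi_{i+1}(y_i)\big).
$$
This function is $\mu_i$-smooth, since the phases and amplitudes in $\Psi_{i+1}(y_i)$ are built from $y_i$. Its norm on $\BB_r$ is at most $2\mu_i^{-N-1}$. Apply (F1) and Proposition \ref{p1}, and let $y_{i+1}=y^+$. By Bernstein's inequality,
\begin{equation}\label{incr}
\|y_{i+1}-y_i\|_{C^l}\le C_l\,\mu_i^{-m_i+N_1+1.9(l+n)}.
\end{equation}
For $l=l_0$ these bounds have sum below $\eta$, so (\ref{ass}) persists. By (\ref{lip}) and (\ref{incr}), the left hand side of (\ref{ind}) for $i+1$ is at most
$$
2\eps_i^4\mu_i^{N_1}+\eps_{i+1}^2\eps_i\mu_i^{N_2},
$$
where $N_2$ depends only on $n,l_0,N_1$. Since $\eps_{i+1}^2\ge\mu_i^{-3.8(m_i+1)}$, this is below $\eps_{i+1}^2\mu_{i+1}^{-N-1}$ when $m_0$ is large.

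As $m_i\to\infty$, the bounds (\ref{incr}) are summable for every $l$. So $y_i$ converges in $C^\infty$, and by (\ref{ind}) the limit satisfies $\Phi(y)=0$ on $\BB_r$.
\end{proof}

\section{Mirror transformations in $\RRR^{n+1}$}\label{s5}

We now turn the solutions into mirrors. The remaining concern is to exclude superfluous intersections of rays with mirrors.

\begin{proof}[Proof of Theorem \ref{t1}(a)]
Extend $f$ to a neighborhood of $D_1$. Let both families be vertical, and let $\ell_-=\ell_+$ be the vertical axis. Fix $x_0\in D_1$. Lemmas \ref{l1} and \ref{l4} give a clear path $\Gamma$ with holonomy $O$, and matrices $J_j$ with $J_n=Of'(x_0)J_0$ and $(B_j)$ admissible. The vertex $A_n$ lies above $A_0$. Shift $\Gamma$ vertically so that the origin lies between them.

In the limit forms (\ref{parax}) substitute
$$
q_0=x_0+\tau J_0x,\qquad q_j=\tau J_j(x+z_j)\quad(0<j<n),\qquad q_n=Of(q_0).
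$$
The constant $x_0$ contributes only an exact form. After a change of $u$ and division by $\tau^2$, the resulting forms tend to $\beta^0$ as $\tau\to0$. Fix a small $\eta$, and then a small $\tau$ for which they lie in the neighborhood $\mathcal N$ of Theorem \ref{t2}. This remains true when $\Gamma$ is replaced by any sufficiently close path $\Gamma'$, with its own holonomy. For each such $\Gamma'$ and all small $\lambda$, it remains true for the rescaled forms $\alpha_j$ themselves.

Theorem \ref{t2} now gives a family of polygonal lines that obey the law of reflection and take the ray $\lambda q_0$ to the ray $\lambda f(q_0)$. Here $q_0$ ranges over the neighborhood $x_0+\tau J_0\BB_r$, which depends neither on $\Gamma'$ nor on $\lambda$. Since $\|y\|_{C^1}\le\eta$, each map $x\mapsto q_j$ is a bi-Lipschitz embedding, uniformly in $\lambda$. By (\ref{parax}), the $j$th mirror is an embedded hypersurface within $O(\lambda)$ of the $j$th vertex of $\Gamma'$, and its chords are almost parallel to the hyperplane $\Pi_j$ of $\Gamma'$. The adjacent edges are transversal to $\Pi_j$, so they meet this mirror only at their reflection points.

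Cover $D_1$ by finitely many of these neighborhoods, and cut it into disjoint parts $N_i$, each inside one of them; half-open cubes of a fine grid will do. For each part choose a path $\Gamma_i'$ as above. Since $n+1\ge3$, a generic choice ensures that no vertex of one path lies on a bounded edge of another, and that only the first and last vertices lie on the axis. Take one small $\lambda$ for all parts, and keep only those points of the mirrors of the $i$th system that are hit by the rays from $\lambda N_i$.

The bounded edges of the trajectories are within $O(\lambda)$ of those of the paths, so they have no superfluous intersections. The incoming half-lines stay near the axis at negative heights. They could only meet first mirrors, and these lie over the disjoint sets $\lambda N_i$. Likewise, the outgoing half-lines could only meet last mirrors, which lie over the disjoint sets $\lambda f(N_i)$. Thus the mirrors realize $\lambda x\mapsto\lambda f(x)$. Their dilation by $1/\lambda$ realizes $f$.
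\end{proof}

In particular, three reflections realize every diffeomorphism of compact plane domains, whether or not it preserves orientation.

\subsection{Further results}

\begin{theorem}\label{t3}
Let $n\ge2$, and let $f$ be a $C^\infty$ diffeomorphism between two normal families in $\RRR^{n+1}$. Let $\ell$ be a ray of the first family such that $f(\ell)$ is not $\ell$ with the opposite orientation. Then near $\ell$ the map $f$ is realized by $n+1$ connected mirrors, with one reflection in each.
\end{theorem}

\begin{proof}
Each of the rays $\ell_-=\ell$ and $\ell_+=f(\ell)$ has finitely many focal points. Choose $A_0$ and $A_n$ away from them by Lemma \ref{l1}. In the resulting labels $f$ is a local diffeomorphism with $f(0)=0$. Apply Lemma \ref{l4} to $F=f'(0)$, and take a clear path with the holonomy $O$ that it provides. In the rescaled forms of Lemma \ref{l2} substitute $q_j=J_j(x+z_j)$ for $j<n$, with $z_0=0$, and $q_n=\lambda^{-1}Of(\lambda J_0x)$. After the quadratic change of $u$, they tend to $\beta^0$ as $\lambda\to0$. So Theorem \ref{t2} applies for small $\lambda$. As in the previous proof, the mirrors are embedded and there are no superfluous intersections.
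\end{proof}

The restriction on $\ell$ cannot be dropped in general. A trajectory that returns along its own line coincides with its time reversal, so it has an odd number of reflections, whereas $n+1$ may be even.

\section{Open questions}\label{s6}

Theorem \ref{t1} determines the number of reflections, but it gives no bound on the number of mirrors.

\begin{question}
If $D_1$ is a ball, can every diffeomorphism be realized by $n+1$ connected mirrors?
\end{question}

Applied to the limit forms (\ref{parax}), our argument shows that, for a germ $f$ and a dense set of $O\in O(n)$, the germ $Of$ is a composition of $n$ gradient diffeomorphisms. For $n=2$ the factor $O$ is necessary, by Glutsyuk's example in \cite{PTT}.

\begin{question}
For $n\ge3$, is every germ of a diffeomorphism of $\RRR^n$ a composition of $n$ gradient diffeomorphisms?
\end{question}

\section*{Appendix}

Here we prove Lemma \ref{l5}, using conjugation by weights in the manner of Combes and Thomas \cite{CT}. Let $\|g\|=1$; we may assume that $\nu$ is large.

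Put $\sigma=1/200$. Multiply the coefficients by a cutoff $\chi$ equal to 1 on $\BB_1$ and supported in $\BB_2$, and smoothly truncate their spectra to $\{|\xi|\le\nu^{1-\sigma}\}$. By tameness, this changes them by $O(\nu^{-10})$ in $C^1(\BB_1)$. If $\nu\ge\mu^{1.01}$, the change is $O(\nu^{-L})$ in $C^j(\BB_1)$ for all $j,L$. So it suffices to get an error $O(\nu^{-L})$, for every $L$, with the new coefficients. By interpolation it is enough to do this in $L^2(\BB_1)$.

With the cutoff $\vartheta$ from the proof of Lemma \ref{l6}, put $\vartheta_\alpha(\xi)=\xi^\alpha\vartheta(\xi)$ and
$$
\tilde H=h_0+\langle v,D\rangle+K,\qquad K=\sum_\alpha(\nu a_\alpha+b_\alpha)\vartheta_\alpha(D/\nu).
$$
The commutators $\nu[a_\alpha,\vartheta_\alpha(D/\nu)]$ are uniformly bounded by Schur's test. Hence so is $K-K^*$, and so is $e^{-it\tilde H}$ for $0\le t\le5$. Let $g_1$ be the part of $\chi g$ with spectrum in $\{|\xi|\le2\nu\}$; it differs from $\chi g$ by $O(\nu^{-L})$. Put $w(t)=e^{-it\tilde H}g_1$. Its spectrum lies in $\{|\xi|\le6\nu\}$.

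For a unit vector $e$, conjugate $\tilde H$ by $\exp(\nu^{\sigma-1}\langle e,D\rangle)$. This replaces $x$ by $x-i\nu^{\sigma-1}e$ in the coefficients. By Bernstein's inequality, $K$ changes by at most $C_n\eta_0\nu^\sigma+C$ in norm. For small $\eta_0$, Gronwall's inequality gives
$$
\|\exp(\nu^{\sigma-1}\langle e,D\rangle)w(t)\|\le C\exp(2.5\,\nu^\sigma).
$$
Finitely many half-spaces $\langle e,\xi\rangle\ge3\nu$ cover $\{|\xi|\ge4\nu\}$. So the part of $w(t)$ with spectrum in this set is $O(\nu^{-L})$.

Next let $d(x)=\min(1,\mathrm{dist}(x,\BB_2))$. The weight $\nu^{2L\,d(x-tv)}$ commutes with $\pl_t+\langle v,\nabla\rangle$. Conjugation by it multiplies the kernel of $\vartheta_\alpha(D/\nu)$ by a factor between $\nu^{\pm2L\min(1,|x-\tilde x|)}$. By Schur's test, splitting at $|x-\tilde x|=\nu^{-1/2}$, this operator changes by at most $C_nL\nu^{-1}\log\nu$ for large $\nu$. Thus $K$ changes by at most $C_n\eta_0L\log\nu$. For small $\eta_0$, the weighted norm of $e^{-it\tilde H}\chi g$ is therefore $O(\nu^L)$. For $t\ge4$ the weight equals $\nu^{2L}$ on $\BB_1$. Hence $\|w(t)\|_{L^2(\BB_1)}=O(\nu^{-L})$ for $4\le t\le5$.

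Finally, let $\phi(t)$ be smooth, with $\phi=1$ on $[0,4]$ and $\phi(5)=0$. Then
$$
\tilde U=i\int_0^5\phi\,w\,dt\qquad\text{satisfies}\qquad\tilde H\tilde U=g_1+\int_4^5\phi'\,w\,dt,
$$
which equals $g+O(\nu^{-L})$ on $\BB_1$. Let $U$ be the part of $\tilde U$ with spectrum in $\{|\xi|\le4\nu\}$. Then $HU=\tilde HU=\tilde H\tilde U+O(\nu^{1-L})$, as required. \qed

\end{document}
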